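\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\sm}{\setminus}

\title{Constant diameter strengthenings of the theorems\\ of K\H{o}nig and F\"uredi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
K\H{o}nig's theorem is equivalent to the statement that the vertices of a $2$-edge-colored graph with independence number $\alpha$ can be covered by $\alpha$ monochromatic trees. We prove that these trees can be taken to have radius at most $9$. The best previous bound was quadratic in $\alpha$. This confirms, for two colors, a speculation of DeBiasio, Kamel, McCourt, and Sheats, and it answers a question of DeBiasio, Gir\~ao, Haxell, and Stein.

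For any number $r$ of colors we prove the fractional analogue. In particular, some monochromatic subgraph of diameter at most $9$ contains a $\frac{1}{(r-1)\alpha}$ fraction of the vertices. We also show that whenever Ryser's conjecture holds for $r$ and $\alpha$, it holds with trees of radius at most $(e(\alpha+1))^r$. This replaces a tower of exponentials, due to Pokrovskiy, by a polynomial in $\alpha$.
\end{abstract}

\section{Introduction}

Let $G$ be a finite graph and let $\alpha(G)$ be its independence number. An \emph{$r$-coloring} of $G$ assigns a color from $[r]=\{1,\dots,r\}$ to each edge. A \emph{monochromatic $t$-cover} is a family of at most $t$ connected monochromatic subgraphs whose vertex sets have union $V(G)$. A single vertex counts as such a subgraph, in any color. In these terms, K\H{o}nig's theorem on bipartite graphs and Ryser's conjecture on $r$-partite hypergraphs read as follows (see \cite{DKMS} for the translation).

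\begin{theorem}[K\H{o}nig]\label{thm:konig}
Every $2$-colored graph $G$ has a monochromatic $\alpha(G)$-cover.
\end{theorem}

\begin{conjecture}[Ryser]\label{con:ryser}
For $r\ge2$, every $r$-colored graph $G$ has a monochromatic $(r-1)\alpha(G)$-cover.
\end{conjecture}

Aharoni \cite{A} proved the case $r=3$. The conjecture also holds for complete graphs when $r\le5$ (see \cite{DKMS} for Tuza's proofs). A recent preprint \cite{O} announces counterexamples, with $\alpha(G)=1$, for infinitely many $r$. None of our proofs depends on that preprint.

\subsection{Large monochromatic components}

The fractional form of Conjecture \ref{con:ryser} is true for every $r$, and it has the following consequence.

\begin{theorem}[F\"uredi \cite{F}]\label{thm:furedi}
For $r\ge2$, every $r$-colored graph $G$ on $n$ vertices has a monochromatic component with at least $\frac{n}{(r-1)\alpha(G)}$ vertices.
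\end{theorem}

This bound is attained when an affine plane of order $r-1$ exists. Our subject is how small the diameter of the subgraphs in these three statements can be made.

\subsection{Notation}

We write $V=V(G)$ and $\alpha=\alpha(G)$, and $N[v]$ and $N[X]$ denote closed neighborhoods. The spanning subgraph of color $i$ is $G_i$. Its distance function is $d_i$ and its closed neighborhoods are $N_i[v]$ and $N_i[X]$. The \emph{ball} $N_i^k[v]=\{u: d_i(u,v)\le k\}$ is spanned by a tree of color $i$ and radius at most $k$. For an edge $uv$ of a graph, we call the vertex set $N[u]\cup N[v]$ a \emph{double star} of that graph. When $r=2$, color $1$ is red and color $2$ is blue.

A \emph{weighting} is a function $\mu:V\to[0,\infty)$. We put $\mu(X)=\sum_{v\in X}\mu(v)$, and the weight of a subgraph is the weight of its vertex set.

\section{Overview of the paper}

\subsection{Monochromatic covers with subgraphs of bounded diameter}

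The results of this subsection are proved in Section \ref{sec:cover}.

Mili\'cevi\'c \cite{M} proposed that, for complete graphs, the subgraphs in Conjecture \ref{con:ryser} can be chosen with diameter bounded in terms of $r$. DeBiasio, Kamel, McCourt, and Sheats \cite{DKMS} extended this conjecture to all graphs and proved that diameter $6$ suffices when $r=\alpha=2$. They also speculated that a single constant might serve for all $r$ and $\alpha$. Gy\'arf\'as and S\'ark\"ozy \cite{GS} lowered $6$ to $4$, and showed that for $r=2$ and any $\alpha$ one can cover with $\lfloor 3\alpha/2\rfloor$ subgraphs of diameter at most $4$. For covers by $\alpha$ subgraphs, the best known bound was the following.

\begin{theorem}[DeBiasio, Gir\~ao, Haxell, Stein \cite{DGHS}]
Every $2$-colored graph has a monochromatic $\alpha$-cover by subgraphs of diameter at most $8\alpha^2+12\alpha+6$.
\end{theorem}

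Whether the dependence on $\alpha$ can be removed is asked in \cite{DGHS}, and again in \cite{GS,P}. Our main theorem shows that it can.

\begin{theorem}\label{thm:main}
Every $2$-colored graph $G$ has a monochromatic $\alpha(G)$-cover by trees of radius at most $9$, and hence of diameter at most $18$.
\end{theorem}

For more colors, Pokrovskiy showed that a diameter bound comes for free.

\begin{theorem}[Pokrovskiy \cite{P}]
If Conjecture \ref{con:ryser} holds for $r$ colors and independence number $\alpha$, then it holds for these parameters with subgraphs of diameter at most $9^{r^{2^{(r+\alpha)^{4r}}}}$.
\end{theorem}

He suggested that the bound should be polynomial. We prove that it is polynomial in $\alpha$ for each fixed $r$, by means of a statement about a single colored graph.

\begin{theorem}\label{thm:local}
Let $r,t\ge1$ and $M=\binom{r+t}{r}$, and let $G$ be an $r$-colored graph. If every induced subgraph of $G$ on at most $M$ vertices has a monochromatic $t$-cover, then $G$ has a monochromatic $t$-cover by trees of radius at most $M$.
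\end{theorem}

\begin{corollary}\label{cor:poly}
If Conjecture \ref{con:ryser} holds for $r$ colors and independence number $\alpha$, then it holds for these parameters with trees of radius at most $\binom{(r-1)\alpha+r}{r}\le (e(\alpha+1))^r$. In particular,
\begin{enumerate}
\item[(i)] every $3$-colored graph has a monochromatic $2\alpha$-cover by trees of radius at most $\binom{2\alpha+3}{3}$;
\item[(ii)] every $5$-colored complete graph has a monochromatic $4$-cover by trees of radius at most $126$.
\end{enumerate}
\end{corollary}

\subsection{Large monochromatic subgraphs of bounded diameter}

The result of this subsection is proved in Section \ref{sec:large}.

For complete graphs, Theorem \ref{thm:furedi} is known to hold with constant diameter.

\begin{theorem}[Letzter \cite{L}]\label{thm:letzter}
For $r\ge3$, every $r$-coloring of $K_n$ contains a monochromatic tree of diameter at most $4$ with at least $\frac n{r-1}$ vertices.
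\end{theorem}

We prove the corresponding statement for all graphs, with a diameter that depends on neither $r$ nor $\alpha$.

\begin{theorem}\label{thm:weighted}
Let $r\ge2$, let $G$ be an $r$-colored graph, and let $\mu$ be a weighting. Then $G$ has a monochromatic subgraph of diameter at most $9$ and weight at least $\frac{\mu(V)}{(r-1)\alpha(G)}$. If $r\ge3$, this subgraph can be taken to be a tree of radius at most $3$.
\end{theorem}

By linear programming duality, monochromatic subgraphs of diameter at most $9$ therefore give a fractional cover of $V$ with total weight at most $(r-1)\alpha$. So the fractional form of the speculation in \cite{DKMS} is true for all $r$ and $\alpha$. Theorem \ref{thm:main} will follow by rounding the case $r=2$.

Table \ref{tab:recap} compares the old and new bounds for covers. We do not determine the best constant for $r=2$, and we do not obtain a constant for covers when $r=3$ (see Section \ref{sec:further}).

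\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|}
\hline
Case & Previous bound & This paper\\ \hline
$r=2$, $\alpha\ge3$ & $8\alpha^2+12\alpha+6$ \cite{DGHS} & $18$\\ \hline
$r=3$, $\alpha\ge2$ & tower of exponentials \cite{P} & $2\binom{2\alpha+3}{3}$\\ \hline
$r=5$, $\alpha=1$ & tower of exponentials \cite{P} & $252$\\ \hline
\end{tabular}
\caption{Upper bounds on the diameter in a monochromatic $(r-1)\alpha$-cover.}\label{tab:recap}
\end{table}

\section{Large monochromatic subgraphs of bounded diameter}\label{sec:large}

\subsection{Independent transversals}

An \emph{independent transversal} of pairwise disjoint vertex sets, called \emph{classes}, is an independent set that consists of one vertex from each class. We need a rooted form of Haxell's theorem \cite{H}. The proof is her alternating tree argument, which we include for completeness.

\begin{lemma}[Haxell]\label{lem:haxell}
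Let $V_0,\dots,V_m$ be pairwise disjoint, possibly empty, sets of vertices in a graph. Suppose that $V_1,\dots,V_m$ have an independent transversal but $V_0,\dots,V_m$ do not. Then there is $J\subseteq[m]$ such that $V_0\cup\bigcup_{j\in J}V_j$ is covered by at most $|J|$ double stars.
\end{lemma}

\begin{proof}
Consider tuples $(T;x_1,\dots,x_t)$ with $t\ge0$, where $T$ is an independent transversal of $V_1,\dots,V_m$ and the following hold, with $Y_j$ denoting the set of neighbors of $x_j$ in $T$.
\begin{enumerate}
\item[(a)] Each $x_j$ lies in $V_0$ or in a class that meets $Y_1\cup\dots\cup Y_{j-1}$.
\item[(b)] Each $x_j$ lies outside $N[\{x_1,\dots,x_{j-1}\}\cup Y_1\cup\dots\cup Y_{j-1}]$.
\item[(c)] $Y_j\ne\emptyset$ for all $j<t$.
\end{enumerate}
By (b), the $x_j$ are distinct and the $Y_j$ are pairwise disjoint. Choose a tuple for which $(|Y_1|,\dots,|Y_t|,\infty)$ is lexicographically least.

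Suppose $t\ge1$ and $Y_t=\emptyset$. Then $x_t\notin V_0$, since otherwise $T\cup\{x_t\}$ would be an independent transversal of all the classes. So $x_t$ shares a class with some $y\in Y_j$, where $j<t$. Let $T'=(T\sm\{y\})\cup\{x_t\}$. By (b), $x_t$ is adjacent to none of $x_1,\dots,x_j$. Hence $(T';x_1,\dots,x_j)$ is a valid tuple with sets $Y_1,\dots,Y_{j-1},Y_j\sm\{y\}$, which contradicts minimality.

So every $Y_j$ is nonempty. Let $J$ index the classes that meet $Y_1\cup\dots\cup Y_t$. There are exactly $|J|$ edges $x_jy$ with $y\in Y_j$. Their double stars cover $V_0\cup\bigcup_{j\in J}V_j$, because an uncovered vertex could be appended as $x_{t+1}$, again contradicting minimality.
\end{proof}

\subsection{Arbitrary graphs, $r=2$}

The proof first gathers the double stars of large weight into well separated clusters. We then select some red clusters and some blue clusters that satisfy two Hall-type conditions. Finally, Lemma \ref{lem:haxell} gives an independent set with one vertex in each selected cluster, and with enough further vertices to pay for the weight that lies away from them. The separate treatment of heavy and light objects was suggested by the treatment of big and small items in the Santa Claus problem \cite{BS}.

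\begin{proof}[Proof of Theorem \ref{thm:weighted} when $r=2$]
After scaling, it suffices to assume that every monochromatic subgraph of diameter at most $9$ has weight at most $1$, and to prove that $\mu(V)\le\alpha$. Put $w=2\mu$. A double star $X$ of $G_1$ or $G_2$ is \emph{heavy} if $\mu(X)>1/2$, and \emph{light} otherwise. Thus a light double star has $w(X)\le1$.

Fix a color $i$ and consider the heavy double stars of $G_i$. If two of them are joined by an edge of color $i$, then their union has diameter at most $7$ in color $i$. The union therefore has weight at most $1$, so the two intersect. Similarly, if $X$ and $X''$ both meet $X'$, then $X\cup X'\cup X''$ has diameter at most $9$, so $X$ meets $X''$. Hence intersection is an equivalence relation on the heavy double stars of $G_i$. Call the union of an equivalence class a \emph{cluster} of color $i$, and let $\cC_i$ be the set of these clusters. Each $K\in\cC_i$ has diameter at most $6$ in color $i$, so $N_i[K]$ has diameter at most $8$. We conclude that
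\begin{equation}\label{eq:cluster}
\mu(N_i[K])\le1\quad\text{and}\quad N_i[K]\cap K'=\emptyset\qquad\text{for all $K\in\cC_i$ and $K'\in\cC_i\sm\{K\}$.}
\end{equation}

Families of clusters will be denoted by calligraphic letters, and their unions by the corresponding italic letters, so that $R=\bigcup\cR$, $S_1=\bigcup\cS_1$, and so on. Given $\cR\subseteq\cC_1$ and $\cB\subseteq\cC_2$, let
\[
R^+=N_1[R],\qquad B^+=N_2[B],\qquad Z=V\sm(R^+\cup B^+).
\]
By \eqref{eq:cluster}, the red clusters outside $\cR$ miss $R^+$, and the blue clusters outside $\cB$ miss $B^+$. Consider the following two conditions on the pair $(\cR,\cB)$, which are exchanged by swapping the colors.
\begin{align}
|\cS|+w(Z\cap D)&\le|\cD|+w\big(S\sm(R^+\cup D)\big)
&&\text{for all }\cS\subseteq\cB,\ \cD\subseteq\cC_1\sm\cR;\tag{B}\label{B}\\
|\cT|+w(Z\cap E)&\le|\cE|+w\big(T\sm(B^+\cup E)\big)
&&\text{for all }\cT\subseteq\cR,\ \cE\subseteq\cC_2\sm\cB.\tag{R}\label{R}
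\end{align}

\begin{claim}\label{clm:pair}
Some pair $(\cR,\cB)$ satisfies both \eqref{B} and \eqref{R}.
\end{claim}

\begin{proof}
The pair $(\cC_1,\emptyset)$ satisfies \eqref{B} trivially. Among the pairs that satisfy \eqref{B}, choose one with $|\cB|-|\cR|$ largest, and suppose that it violates \eqref{R}. Choose $\cT\subseteq\cR$ and $\cE\subseteq\cC_2\sm\cB$ to minimize
\[
\varphi(\cT,\cE)=|\cE|+w\big(T\sm(B^+\cup E)\big)-|\cT|-w(Z\cap E).
\]
The minimum is negative, so $\cT$ and $\cE$ are not both empty. Let $\cR'=\cR\sm\cT$, $\cB'=\cB\cup\cE$, and $Z'=V\sm(R'^+\cup B'^+)$. We obtain a contradiction by showing that $(\cR',\cB')$ satisfies \eqref{B}.

Let $\cS\subseteq\cB'$ and $\cD\subseteq\cC_1\sm\cR'$, and split these families as
\[
\cS_0=\cS\cap\cB,\qquad \cS_1=\cS\cap\cE,\qquad \cD_0=\cD\sm\cT,\qquad \cD_1=\cD\cap\cT.
\]
Condition \eqref{B} for $(\cR,\cB)$ gives
\begin{equation}\label{eq:old}
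|\cS_0|+w(Z\cap D_0)\le|\cD_0|+w\big(S_0\sm(R^+\cup D_0)\big).
\end{equation}
Since $S_1$ misses $B^+$, the inequality $\varphi(\cT,\cE)\le\varphi(\cT\sm\cD_1,\cE\sm\cS_1)$ rearranges to
\begin{equation}\label{eq:new}
|\cS_1|+w\big(D_1\sm(B^+\cup E)\big)\le|\cD_1|+w\big(S_1\cap(T\sm D_1)\big)+w(S_1\cap Z).
\end{equation}
The set $Z'$ misses $B^+\cup E$, and $D_0$ misses $R^+$. Therefore
\[
Z'\cap D_0\subseteq(Z\cap D_0)\sm S_1\qquad\text{and}\qquad Z'\cap D_1\subseteq D_1\sm(B^+\cup E).
\]
Adding \eqref{eq:old} and \eqref{eq:new}, and subtracting $w(S_1\cap Z\cap D_0)$ from both sides, we get
\[
|\cS|+w(Z'\cap D)\le|\cD|+w\big(S_0\sm(R^+\cup D_0)\big)+w\big(S_1\cap(T\sm D_1)\big)+w\big((S_1\cap Z)\sm D_0\big).
\]
The three sets on the right are pairwise disjoint subsets of $S$, because $S_0\cap S_1=\emptyset$ and $T\cap Z=\emptyset$. Each of them misses $R'^+\cup D$. For the first and third, this holds because they miss $D_0$ and $R^+$, and $R^+\supseteq R'^+\cup D_1$. For the second, it holds because $T\sm D_1$ is a union of red clusters outside $\cR'\cup\cD$. So the right side is at most $|\cD|+w(S\sm(R'^+\cup D))$, as required.
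\end{proof}

Fix a pair as in Claim \ref{clm:pair}. For $K\in\cR$ let $K^\circ=K\sm B^+$, and for $L\in\cB$ let $L^\circ=L\sm R^+$. The sets $K^\circ$, the sets $L^\circ$, and $Z$ are pairwise disjoint.

\begin{claim}\label{clm:hall}
Let $\cS\subseteq\cB$ and $U\subseteq Z$. If $U\cup\bigcup_{L\in\cS}L^\circ$ is covered by $\ell$ red double stars, then $\ell\ge|\cS|+w(U)$. The same holds with the colors swapped.
\end{claim}

\begin{proof}
Let $\cD$ be the family of red clusters outside $\cR$ that contain a heavy member of the cover. The set $U\cup(S\sm R^+)$ being covered misses every cluster in $\cR$. So its part outside $D$ is covered by the light members, of which there are at most $\ell-|\cD|$. By \eqref{B},
\[
\ell\ge|\cD|+w\big(S\sm(R^+\cup D)\big)+w(U\sm D)\ge|\cS|+w(Z\cap D)+w(U\sm D)\ge|\cS|+w(U).
\]
The other statement follows from \eqref{R} in the same way.
\end{proof}

Say that $Y\subseteq Z$ is \emph{red-extendable} if the classes $L^\circ$ ($L\in\cB$) and $\{y\}$ ($y\in Y$) have an independent transversal in $G_1$. Say that $Y$ is \emph{blue-extendable} if the classes $K^\circ$ ($K\in\cR$) and $\{y\}$ ($y\in Y$) have an independent transversal in $G_2$.

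The empty set is red-extendable. Otherwise, apply Lemma \ref{lem:haxell} in $G_1$ to a minimal family of classes $L^\circ$ without an independent transversal. It gives $|J|+1$ classes covered by at most $|J|$ red double stars, contrary to Claim \ref{clm:hall}. By symmetry the empty set is also blue-extendable. Let $Y\subseteq Z$ be a maximal set that is both red-extendable and blue-extendable.

\begin{claim}\label{clm:Y}
$\mu(Z)\le|Y|$.
\end{claim}

\begin{proof}
Let $U_1$ be the set of $z\in Z\sm Y$ for which $Y\cup\{z\}$ is not red-extendable, and define $U_2$ in the same way for blue. By maximality, $U_1\cup U_2=Z\sm Y$.

Apply Lemma \ref{lem:haxell} in $G_1$, with $V_0=U_1$ and with the remaining classes $L^\circ$ ($L\in\cB$) and $\{y\}$ ($y\in Y$). We obtain $\cS\subseteq\cB$ and $Y_1\subseteq Y$ such that $U_1\cup Y_1\cup\bigcup_{L\in\cS}L^\circ$ is covered by at most $|\cS|+|Y_1|$ red double stars. Claim \ref{clm:hall} now gives $w(U_1\cup Y_1)\le|Y_1|$. In the same way, $w(U_2\cup Y_2)\le|Y_2|$ for some $Y_2\subseteq Y$. Every single vertex $v$ has $w(v)\le2$, so
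\[
2\mu(Z)=w(Z)\le|Y_1|+|Y_2|+2\,|Y\sm(Y_1\cup Y_2)|\le2|Y|.\qedhere
\]
\end{proof}

Let $I_1$ and $I_2$ be transversals showing that $Y$ is red-extendable and blue-extendable, respectively. Their union $I$ has $|\cR|+|\cB|+|Y|$ vertices. A red edge inside $I$ cannot lie inside $I_1$, so it has an end in $K^\circ$ for some $K\in\cR$. Its other end then lies in $N_1[K]$. But $N_1[K]$ misses $Z$, every $L^\circ$, and every other red cluster, so it contains no second vertex of $I$. Hence $I$ spans no red edge, and by symmetry it spans no blue edge. By \eqref{eq:cluster} and Claim \ref{clm:Y},
\[
\mu(V)\le\mu(R^+)+\mu(B^+)+\mu(Z)\le|\cR|+|\cB|+|Y|=|I|\le\alpha.\qedhere
\]
\end{proof}

\subsection{Arbitrary graphs, $r\ge3$}

With three or more colors, a standard local search count reduces the problem to the following lemma about cliques. The Cauchy--Schwarz step in its proof is a variant of the double star argument of Mubayi \cite{Mu} and of Liu, Morris, and Prince \cite{LMP}.

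\begin{lemma}\label{lem:clique}
Let $r\ge3$, let $G$ be $r$-colored, and let $\mu$ be a positive rational weighting in which every ball $N_i^3[v]$ has weight at most $1$. Then every nonempty clique $Q$ contains a vertex $b$ with $\mu(N[b])+\mu(Q)\le2(r-1)$.
\end{lemma}

\begin{proof}
Put $q=\mu(Q)$, and suppose that
\begin{equation}\label{eq:big}
\mu(N[b])>2(r-1)-q\qquad\text{for all }b\in Q.
\end{equation}

\noindent\textbf{Case 1} ($r=3$).
For $b,v\in Q$, let $c(b,v)\ge1$ be the number of colors $i$ with $d_i(b,v)\le2$, and let
\[
s(b)=\sum_{v\in Q}c(b,v)\mu(v)=\sum_{i=1}^3\mu(N_i^2[b]\cap Q)\le3.
\]
We have $\mu(N[b]\sm Q)\le3-s(b)$. So \eqref{eq:big} gives $s(b)<2q-1$ for all $b\in Q$.

Fix $x_0\in Q$. Let $E_i$ be the set of $v\in Q$ for which $i$ is the only color with $d_i(x_0,v)\le2$, and let $E=E_1\cup E_2\cup E_3$. Since $s(x_0)\ge2q-\mu(E)$, we have $\mu(E)>1$. The edges from $x_0$ to $E_i$ have color $i$. For $i\ne j$, it follows that no edge between $E_i$ and $E_j$ has color $i$ or $j$, so all these edges have the third color. If some $E_i$ were empty, then $E$ would lie in a monochromatic ball of radius $2$, contrary to $\mu(E)>1$. So we may pick $x_i\in E_i$ for each $i\in[3]$. Each color forms a perfect matching on $\{x_0,x_1,x_2,x_3\}$.

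We claim that $\sum_{j=0}^3c(x_j,v)\ge6$ for every $v\in Q$. This is clear if $v$ is one of the $x_j$, since $c(v,v)=3$. Otherwise, consider the four edges $vx_j$. They do not all have one color $i$, because $d_i(x_0,x_j)>2$ for $j\in[3]\sm\{i\}$. If $vx_j$ has color $i$, then both $x_j$ and its partner in the matching of color $i$ lie in $N_i^2[v]$. So each color that occurs contributes $2$ or $4$ to the sum. The claim could therefore fail only if exactly two colors occur and each contributes $2$. Then the $x_j$ would be covered by two matching edges of different colors, which is impossible because two such edges share a vertex.

Hence $s(x_j)\ge3q/2$ for some $j$. Now $s(x_j)\le3$ gives $q\le2$, while $s(x_j)<2q-1$ gives $q>2$, a contradiction.

\medskip
\noindent\textbf{Case 2} ($r\ge4$).
Put $k=r-1\ge3$ and $\varepsilon=k-q$. Then \eqref{eq:big} says that $\mu(N[b])>k+\varepsilon$ for all $b\in Q$. Since $\mu(N[b])\le k+1$, we have $\varepsilon<1$.

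Replace each $v\in Q$ by a clique of order proportional to $\mu(v)$, colored arbitrarily, and let the edges between these cliques inherit their colors from $Q$. Theorem \ref{thm:letzter}, applied to this complete graph, gives a vertex $x\in Q$ and a color, say $1$, such that $A=N_1^2[x]\cap Q$ has weight
\[
m\ge q/k=1-\varepsilon/k.
\]
As $m\le1$, we have $\varepsilon\ge0$. Let $W=Q\sm N_1^3[x]$. Then $\mu(W)\ge k-1-\varepsilon>0$, and no edge between $A$ and $W$ has color $1$.

Let $a\in A$. The $k$ balls $N_i^2[a]$ with $i\ge2$ have total weight at most $k$. They cover $N[a]\sm N_1^3[x]$, which misses $A$ and has weight greater than $k+\varepsilon-1$. Similarly, for $b\in W$, the balls $N_i^2[b]$ with $i\ge2$ cover $A$, which misses $W$. Therefore
\begin{equation}\label{eq:p}
\sum_{i\ge2}\mu(N_i^2[a]\cap A)<1-\varepsilon\qquad\text{and}\qquad\sum_{i\ge2}\mu(N_i^2[b]\cap W)\le k-m.
\end{equation}
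For an edge $ab$ of color $i$ with $a\in A$ and $b\in W$, let
\[
\rho(a,b)=\frac{\mu(N_i[b]\cap A)}{\mu(N_i[a]\cap W)}.
\]
The numerator is at most $\mu(N_i^2[a]\cap A)$, and the denominator is at most $\mu(N_i^2[b]\cap W)$. Summing one color at a time and using \eqref{eq:p}, we get
\[
\sum_{b\in W}\mu(b)\rho(a,b)<1-\varepsilon\quad(a\in A),\qquad
\sum_{a\in A}\frac{\mu(a)}{\rho(a,b)}\le k-m\quad(b\in W).
\]
By the Cauchy--Schwarz inequality,
\[
\big(m\,\mu(W)\big)^2\le\Big(\sum_{a,b}\mu(a)\mu(b)\rho(a,b)\Big)\Big(\sum_{a,b}\frac{\mu(a)\mu(b)}{\rho(a,b)}\Big)<m(1-\varepsilon)\cdot\mu(W)(k-m).
\]
Thus $m(k-1-\varepsilon)<(1-\varepsilon)(k-m)$, that is, $m(k-2\varepsilon)<k-k\varepsilon$. This contradicts
\[
m(k-2\varepsilon)\ge(1-\varepsilon/k)(k-2\varepsilon)\ge k-3\varepsilon\ge k-k\varepsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted} when $r\ge3$]
There are finitely many balls, so by continuity we may assume that $\mu$ is positive and rational. Scale it so that the heaviest ball $N_i^3[v]$ has weight $1$. We must show that $\mu(V)\le(r-1)\alpha$.

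Among the maximum independent sets, choose $I$ to minimize $\sum_{a\in I}\mu(N[a])$. For $a\in I$, let $Q_a=V\sm N[I\sm\{a\}]$. This set contains $a$, and it is a clique because $I$ is maximum. Any $b\in Q_a$ can replace $a$ in $I$, so $\mu(N[a])\le\mu(N[b])$. Lemma \ref{lem:clique} therefore gives $\mu(N[a])+\mu(Q_a)\le2(r-1)$.

Every vertex lies in $N[a]$ for some $a\in I$, and if this $a$ is unique then the vertex also lies in $Q_a$. Hence
\[
2\mu(V)\le\sum_{a\in I}\big(\mu(N[a])+\mu(Q_a)\big)\le2(r-1)\alpha.\qedhere
\]
\end{proof}

\section{Covering with monochromatic trees of bounded radius}\label{sec:cover}

\subsection{Arbitrary graphs, $r=2$}

We round a fractional cover at the cost of doubling the diameter. The argument combines the random threshold proof of K\H{o}nig's theorem with a greedy filtering step used in approximation algorithms for center problems (see \cite{HPST}).

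\begin{proof}[Proof of Theorem \ref{thm:main}]
For $i\in[2]$, let $\cF_i$ be the family of vertex sets of subgraphs of $G_i$ with diameter at most $9$. By Theorem \ref{thm:weighted}, any weighting with $\mu(F)\le1$ for all $F\in\cF_1\cup\cF_2$ has $\mu(V)\le\alpha$. By linear programming duality, there are functions $y_i:\cF_i\to[0,\infty)$ such that, with $p_i(v)=\sum_{F\in\cF_i,\,v\in F}y_i(F)$,
\[
\sum_{i=1}^2\sum_{F\in\cF_i}y_i(F)\le\alpha\qquad\text{and}\qquad p_1(v)+p_2(v)\ge1\ \text{ for all }v\in V.
\]

For each $i$, scan the vertices in non-increasing order of $p_i$. Put a vertex into $X_i$ if its distance in $G_i$ from every vertex already in $X_i$ is greater than $9$. Then every $v\in V$ lies in $N_i^9[x]$ for some $x\in X_i$ with $p_i(x)\ge p_i(v)$. No member of $\cF_i$ contains two vertices of $X_i$, so
\[
\sum_{x\in X_1}p_1(x)+\sum_{x\in X_2}p_2(x)\le\alpha.
\]

Choose $\theta\in(0,1)$ uniformly at random. Take the balls $N_1^9[x]$ for those $x\in X_1$ with $p_1(x)\ge\theta$, and the balls $N_2^9[x]$ for those $x\in X_2$ with $p_2(x)\ge1-\theta$. Every vertex $v$ satisfies $p_1(v)\ge\theta$ or $p_2(v)\ge1-\theta$, so these balls cover $V$. Their expected number is at most $\alpha$, so some $\theta$ gives the desired cover.
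\end{proof}

\subsection{Arbitrary graphs, any $r$}

As in \cite{P}, we repeatedly add a vertex that the current cover fails to reach. We bound the number of steps with the skew version of Bollob\'as' set-pair inequality.

\begin{theorem}[Frankl \cite{Fr}, Kalai \cite{Ka}]\label{thm:skew}
Let $A_1,\dots,A_m$ be sets of size at most $r$, and let $B_1,\dots,B_m$ be sets of size at most $t$. If $A_j\cap B_j=\emptyset$ for all $j$, and $A_h\cap B_j\ne\emptyset$ for all $h<j$, then $m\le\binom{r+t}{r}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Suppose that no $t$ monochromatic balls of radius $M$ cover $V$. We choose $v_1,\dots,v_{M+1}$ in turn. At step $j$, take a monochromatic $t$-cover of $G[\{v_1,\dots,v_{j-1}\}]$, using the empty cover when $j=1$. For each member of this cover, record a pair $(u,i)$ consisting of one of its vertices and its color. Let $P_j$ be the set of these pairs, and choose $v_j$ outside all the balls $N_i^M[u]$ with $(u,i)\in P_j$. These balls contain $v_1,\dots,v_{j-1}$, so $v_j$ is a new vertex.

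Let $H=G[\{v_1,\dots,v_{M+1}\}]$. For $v\in V(H)$, let $C_i(v)$ be the component of $H_i$ containing $v$, where components of different colors are regarded as different objects. Put
\[
A_j=\{C_i(v_j):i\in[r]\}\qquad\text{and}\qquad B_j=\{C_i(u):(u,i)\in P_j\}.
\]
Each of these components has diameter at most $M$, so $A_j\cap B_j=\emptyset$ by the choice of $v_j$. If $h<j$, then $v_h$ lies in a member of the cover taken at step $j$, so $A_h\cap B_j\ne\emptyset$. Theorem \ref{thm:skew} gives $M+1\le M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poly}]
An induced subgraph of $G$ has independence number at most $\alpha$, and adding isolated vertices makes it exactly $\alpha$. So every induced subgraph has a monochromatic $(r-1)\alpha$-cover, and Theorem \ref{thm:local} applies with $t=(r-1)\alpha$. We have $\binom{r+t}{r}\le(e(r+t)/r)^r\le(e(\alpha+1))^r$. Parts (i) and (ii) follow from the results of Aharoni and Tuza quoted in the introduction.
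\end{proof}

\section{Further problems}\label{sec:further}

\subsection{The best constant for $r=2$}

Already for complete graphs, one needs diameter $3$ for subgraphs and diameter $4$ for trees \cite{DKMS}. So the best constant in Theorem \ref{thm:main} lies between $4$ and $18$, and between $3$ and $18$ if arbitrary subgraphs are allowed. Gy\'arf\'as and S\'ark\"ozy \cite{GS} raised the possibility that $3$ is the right value for subgraphs. We have not been able to prove or disprove this.

\begin{problem}
Does every $2$-colored graph have a monochromatic $\alpha$-cover by trees of radius at most $2$?
\end{problem}

\subsection{A constant for $r=3$}

For $r=3$, Theorem \ref{thm:weighted} gives a fractional cover of constant diameter, while Corollary \ref{cor:poly} gives an integral cover only with radius $O(\alpha^3)$. The rounding in the proof of Theorem \ref{thm:main} does not close this gap, since with three colors the integral and fractional cover numbers can differ even for components.

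\begin{problem}
Is there a constant $d$ such that every $3$-colored graph has a monochromatic $2\alpha$-cover by subgraphs of diameter at most $d$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{A} R.~Aharoni, Ryser's conjecture for tripartite 3-graphs, \emph{Combinatorica} 21 (2001), 1--4.

\bibitem{BS} N.~Bansal and M.~Sviridenko, The Santa Claus problem, \emph{Proceedings of STOC 2006}, 31--40.

\bibitem{DGHS} L.~DeBiasio, A.~Gir\~ao, P.~Haxell, and M.~Stein, A bounded diameter strengthening of K\H{o}nig's theorem, \emph{SIAM J. Discrete Math.} 39(2) (2025); arXiv:2409.18250.

\bibitem{DKMS} L.~DeBiasio, Y.~Kamel, G.~McCourt, and H.~Sheats, Generalizations and strengthenings of Ryser's conjecture, \emph{Electron. J. Combin.} 28(4) (2021), P4.37.

\bibitem{Fr} P.~Frankl, An extremal problem for two families of sets, \emph{European J. Combin.} 3 (1982), 125--127.

\bibitem{F} Z.~F\"uredi, Maximum degree and fractional matchings in uniform hypergraphs, \emph{Combinatorica} 1 (1981), 155--162.

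\bibitem{GS} A.~Gy\'arf\'as and G.~N.~S\'ark\"ozy, Bounded diameter variations of Ryser's conjecture, arXiv:2505.02564.

\bibitem{HPST} D.~G.~Harris, T.~Pensyl, A.~Srinivasan, and K.~Trinh, A lottery model for center-type problems with outliers, arXiv:1710.00287.

\bibitem{H} P.~E.~Haxell, A condition for matchability in hypergraphs, \emph{Graphs Combin.} 11 (1995), 245--248.

\bibitem{Ka} G.~Kalai, Intersection patterns of convex sets, \emph{Israel J. Math.} 48 (1984), 161--174.

\bibitem{L} S.~Letzter, Large monochromatic triple stars in edge colourings, \emph{J. Graph Theory} 80 (2015), 323--328.

\bibitem{LMP} H.~Liu, R.~Morris, and N.~Prince, Highly connected monochromatic subgraphs of multicolored graphs, \emph{J. Graph Theory} 61 (2009), 22--44.

\bibitem{M} L.~Mili\'cevi\'c, Covering complete graphs by monochromatically bounded sets, \emph{Appl. Anal. Discrete Math.} 13 (2019), 85--110.

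\bibitem{Mu} D.~Mubayi, Generalizing the Ramsey problem through diameter, \emph{Electron. J. Combin.} 9 (2002).

\bibitem{O} OpenAI, A counterexample to Ryser's covering conjecture, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{P} A.~Pokrovskiy, Bounded diameter monochromatic component covers, arXiv:2507.05842.

\end{thebibliography}

\end{document}
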